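\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}

\newcommand{\GG}{\mathbb G}
\newcommand{\CC}{\mathbb C}
\newcommand{\D}{\mathscr D}
\newcommand{\E}{\mathscr E}
\newcommand{\T}{\mathscr T}
\newcommand{\M}{\mathscr M}
\newcommand{\eps}{\varepsilon}
\newcommand{\bet}{\beta^{(2)}}
\newcommand{\FP}{\mathrm{FP}_\infty}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Novikov--Shubin invariants for $q$-deformed compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

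\begin{abstract}
Novikov--Shubin invariants are defined for compact quantum groups of finite
homological type, with no trace condition on the Haar state, and are shown to
depend only on the representation category. They are determined in all degrees
for the deformation $G_q$, $0<q<1$, of a compact connected semisimple Lie group
of dimension $m$ and rank $r$. The $n$-th invariant equals $r$ when
$(m-r)/2<n\leq (m+r)/2$, and in every other degree there is a spectral gap.
These are the invariants of the symmetric space $G_\CC/G$. Finally, we deduce
that the $L^2$-homology of $O_N^+$ ($N\geq3$) and of $S_N^+$ ($N\geq5$) is
concentrated in degree one, where it has dimension zero and capacity one.
\end{abstract}

\maketitle

\section{Introduction and definitions}

S.~P.~Novikov and M.~A.~Shubin attached to a covering of a closed manifold a
sequence of numbers $\alpha_n$, which measure how much spectrum the
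differentials of the $L^2$-complex have near zero \cite{NS}. M.~Gromov and
M.~A.~Shubin proved that these numbers are homotopy invariants \cite{GS}; see
\cite[Ch.~2]{Lu02} for an account of the theory. The basic computation is that
for symmetric spaces, due to N.~Lohou\'e and S.~Mehdi \cite{LM} and to
M.~Olbrich \cite{Ol}. If $G$ is a compact semisimple Lie group of dimension $m$
and rank $r$, then all $L^2$-Betti numbers of $G_\CC/G$ vanish and
\begin{equation}\label{olbrich}
\alpha_n=\begin{cases} r&\text{if } \frac{m-r}2<n\leq\frac{m+r}2,\\[2pt]
\infty^+&\text{otherwise,}\end{cases}
\end{equation}
where the symbol $\infty^+$ indicates a spectral gap.

Let $\GG$ be a compact quantum group with Hopf $*$-algebra $A$ of matrix
coefficients, Haar state $h$ and von Neumann algebra $\M$. In \cite{Ky}, D.~Kyed
defined its $L^2$-homology $H_n^{(2)}(\GG)=\Tor_n^A(\M,\CC)$. For tracial $h$ he
also defined $L^2$-Betti numbers and capacities $c_n(\GG)$, the latter being
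inverse Novikov--Shubin invariants in the sense of \cite{LRS}, and he computed
$c_0$ for compact Lie groups. The Betti numbers have since been found in many
cases \cite{Ve,CHT,KRVV}, extended to tensor categories \cite{PSV}, and shown to
depend only on the category $\Rep\GG$ \cite{KRVV}. Much less is known about
Novikov--Shubin invariants in higher degrees. The closest result we know is due
to M.~Brannan and R.~Vergnioux, who analysed the second differential for $O_N^+$
and proved that it is of determinant class \cite{BV}. We settle two questions:
whether the Novikov--Shubin invariants depend only on $\Rep\GG$, and what their
values are for the Drinfeld--Jimbo deformations $G_q$.

The Haar state of $G_q$ is not a trace, so the second question needs a
definition. As in \cite{KRVV} we pass to the Drinfeld double. A
\emph{Yetter--Drinfeld module} is a left $A$-module and left $A$-comodule $Y$
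whose coaction satisfies
\begin{equation}\label{yd}
(ay)_{(-1)}\otimes(ay)_{(0)}=a_{(1)}y_{(-1)}S(a_{(3)})\otimes a_{(2)}y_{(0)}.
\end{equation}
The trivial one is $\CC$, on which $A$ acts by the counit $\eps$. Let
$\hat A=\bigoplus_{x\in\Irr\GG}M_{n_x}(\CC)$ be the dual of $A$.
Yetter--Drinfeld modules are the same as non-degenerate left modules over the
convolution $*$-algebra $\D$ of the Drinfeld double. As a vector space
$\D=A\otimes\hat A$, and we put
\[
\tau(a\omega)=h(a)\sum_{x\in\Irr\GG}\dim_q(x)\Tr(\omega_x),
\qquad a\in A,\ \omega\in\hat A.
\]
Fix a minimal projection $e_x$ in each block of $\hat A$. We use two facts from
\cite{NY} and \cite{KRVV}.
\begin{itemize}
\item[(D1)] The functional $\tau$ is a faithful positive trace, and $\D$ acts by
bounded operators on its GNS space.
\item[(D2)] The $*$-algebra $\T=\bigoplus_{x,y}e_x\D e_y$, with its trace and its
trivial module, is isomorphic to the tube algebra of $\Rep\GG$, with its
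canonical trace and its trivial module.
\end{itemize}
We extend $\tau$, without normalization, to matrices over the von Neumann algebra
generated by $\D$.

Call $\GG$ \emph{of type $\FP$} if the $\D$-module $\CC$ has a resolution by
modules $P_n=\D^{k_n}p_n$, where the $p_n\in M_{k_n}(\D)$ are projections. The
differential $P_n\to P_{n-1}$ is then right multiplication by a matrix
$d_n=p_nd_np_{n-1}$ over $\D$. By Schanuel's lemma we can choose each $p_n$
diagonal, with entries among the $e_x$. Such a resolution is called
\emph{standard}. Its terms are the free Yetter--Drinfeld modules
$P_n=A\otimes V_n$ of \cite{Bi}, where $V_n=\hat A^{k_n}p_n$ is a finite
dimensional comodule.

\begin{defi}\label{def}
For $\GG$ of type $\FP$ and $n\geq1$, put
\[
F_n(s)=\tau\big(1_{(0,s^2]}(d_nd_n^*)\big)\qquad\text{and}\qquad
\alpha_n(\GG)=\liminf_{s\searrow0}\frac{\log F_n(s)}{\log s},
\]
with $\alpha_n(\GG)=\infty^+$ if $F_n$ vanishes near $0$. For $n\geq0$, let
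$\bet_n(\GG)$ be the trace of the largest subprojection of $p_n$ annihilated by
$d_nd_n^*+d_{n+1}^*d_{n+1}$, where $d_0=0$.
\end{defi}

Any two resolutions are homotopy equivalent through matrices over $\D$, and these
are bounded. In a bounded range of degrees everything takes place over a corner
of finite trace. So by the homotopy invariance theorem \cite{GS,LL}, a change of
resolution preserves $\bet_n$, and changes $F_n$ near $0$ only within bounds
$F_n(s/C)$ and $F_n(Cs)$. Hence the invariants are well defined. In the tracial
case they are the known ones.

\begin{prop}\label{kac}
Let $\GG$ be of type $\FP$ with tracial Haar state. For a standard resolution,
$F_n$ is the spectral density function, with its value at $0$ subtracted, of the
$n$-th differential of $\M\otimes_AP_*$. Hence $H_n^{(2)}(\GG)$ is finitely
presented, of dimension $\bet_n(\GG)$ and with Novikov--Shubin invariant
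$\alpha_{n+1}(\GG)$.
\end{prop}

\begin{proof}
For $a,b\in A$ and $\omega,\omega'\in\hat A$, the trace property gives
$\tau((b\omega')^*a\omega)=h(b^*a)\tau(\omega'^*\omega)$. So the completion of
$P_n$ is $L^2(A,h)\otimes V_n$, and the adjoint of right multiplication by a
matrix $f$ over $\D$ is right multiplication by $f^*$. Since $\dim_q(x)=n_x$, the
rescaled matrix units $\omega_i=n_x^{-1/2}e_{i1}$ form an orthonormal basis of
$\hat Ae_x$, where $e_{11}=e_x$. For $f\in e_x\D e_x$, the $\M$-trace of right
multiplication by $f$ is therefore $\sum_i\tau(\omega_i^*\omega_if)=\tau(f)$. It
follows that $d_nd_n^*$ has the same moments for both traces, and so does
$d_nd_n^*+d_{n+1}^*d_{n+1}$. As $P_*$ is a free resolution of $\CC$ over $A$, the
last assertion is the comparison of algebraic and Hilbert module homology in
\cite{Lu97}.
\end{proof}

The paper is arranged as follows. Section~\ref{inv} shows that the invariants are
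preserved by unitary monoidal equivalence and by passage to the neutral component
of a finite grading. In Section~\ref{torus} we compute the homology of the
function algebra of $G_q$ with coefficients in the functions on the maximal
torus. Section~\ref{main} combines this with the Plancherel theorem of C.~Voigt
and R.~Yuncken to prove that \eqref{olbrich} holds for $G_q$ whenever $0<q<1$. In
Section~\ref{free} we treat the case $q=1$, where the answer is different, and
the free orthogonal and permutation quantum groups.

\vspace{0.3cm}
\paragraph{\emph{Notation.}}
Tensor products are algebraic, and we use Sweedler's notation. We write
$f(s)\asymp g(s)$ if $f/g$ is bounded above and below by positive constants for
all small $s>0$.

\section{Invariance properties}\label{inv}

The following remark supplies all the finiteness that we need.

\begin{obs}\label{noeth}
If $A$ is left noetherian, then $\GG$ is of type $\FP$. Indeed, let $V$ be a
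finite dimensional comodule and $Y\subseteq A\otimes V$ a Yetter--Drinfeld
submodule. Then $Y$ has finitely many generators over $A$. They lie in a finite
dimensional subcomodule $V'$, so $Y$ is a quotient of the free Yetter--Drinfeld
module $A\otimes V'$. A standard resolution is now built by induction.
\end{obs}

\begin{thm}\label{monoidal}
Let $\GG$ and $\GG'$ be unitarily monoidally equivalent. If $\GG$ is of type
$\FP$, then so is $\GG'$, and the two have standard resolutions with the same
functions $F_n$. Moreover $\alpha_n(\GG)=\alpha_n(\GG')$ and
$\bet_n(\GG)=\bet_n(\GG')$ for all $n$.
\end{thm}

\begin{proof}
The set $\hat A\T\hat A$ spans $\D$. Hence $Y\mapsto\bigoplus_xe_xY$ is an
equivalence from non-degenerate $\D$-modules to non-degenerate $\T$-modules, and
it takes $\D e_x$ to $\T e_x$. A standard resolution is thus the same as a
sequence of matrices $d_n$ over $\T$ that resolves the trivial $\T$-module. By
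(D2), a monoidal equivalence carries such a sequence for $\GG$ to one for $\GG'$,
and it preserves products, adjoints and traces. The spectral measures in
Definition~\ref{def} are determined by their moments, so they agree.
\end{proof}

Suppose next that $\Irr\GG$ is graded by a finite abelian group $Z$, meaning that
degrees add in tensor products and that every degree occurs. Then
$A=\bigoplus_{g\in Z}A_g$, and $A_0$ is the Hopf $*$-algebra of a compact quantum
group $\GG_0$.

\begin{prop}\label{grading}
If $\GG$ is of type $\FP$, then so is $\GG_0$, and the two have the same
Novikov--Shubin invariants. Moreover $\bet_n(\GG_0)=|Z|\,\bet_n(\GG)$.
\end{prop}

\begin{proof}
Let $z$ be the multiplier of $\hat A$ that projects onto the blocks of degree
$0$. Since $Z$ is abelian, \eqref{yd} shows that $z$ is central in the multiplier
algebra of $\D$. The algebra $\E=z\D$ is graded by $\E_g=A_gz\hat A$, and $\E_0$
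is the Drinfeld double algebra of $\GG_0$, with the restriction of $\tau$ as its
trace. Also $\tau(\E_g)=0$ for $g\neq0$. After multiplying by $z$, we may assume
that the resolution of $\CC$ is defined over $\E$.

For each $g$, a column of a unitary corepresentation of degree $g$ gives elements
$v_{g,i}\in A_g$ with $\sum_iv_{g,i}^*v_{g,i}=1$. For $f=\sum_gf_g\in\E$, define
a matrix over $\E_0$ by
\[
\theta(f)_{(g,i),(g',j)}=v_{g,i}\,f_{g'-g}\,v_{g',j}^*.
\]
Then $\theta$ is a $*$-homomorphism and $\tau\circ\theta=|Z|\,\tau$. Extend
$\theta$ entrywise to matrices. The map $f\mapsto(f_gv_{g,i}^*)_{g,i}$ identifies
the $\E_0$-module $\E^kp$ with the row module over $\E_0$ defined by the
projection $\theta(p)$. It turns right multiplication by $d$ into right
multiplication by $\theta(d)$. So the matrices $\theta(d_n)$ form a resolution
for $\GG_0$, and all spectral measures are multiplied by $|Z|$.
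\end{proof}

\section{Homology with coefficients on the torus}\label{torus}

In this section and the next, $0<q<1$, and $G$ is a simply connected compact
semisimple Lie group with maximal torus $T$. We write $\Lambda$ for the weight
lattice, $Q_+$ for the monoid generated by the simple roots $\gamma_i$, and
$\varpi_i$ for the fundamental weights. The Weyl group is $W$, with length
function $\ell$ and longest element $w_0$, and $\rho=\sum_i\varpi_i$.

The quantized enveloping algebra $U$ has generators $X_i^\pm$ and $K_\beta$, for
$\beta$ in the root lattice. We use the conventions of \cite{Ja}, so that
$K_\beta X_i^\pm K_\beta^{-1}=q^{\pm(\beta,\gamma_i)}X_i^\pm$ and
\[
\Delta X_i^+=X_i^+\otimes1+K_{\gamma_i}\otimes X_i^+,\qquad
\Delta X_i^-=X_i^-\otimes K_{\gamma_i}^{-1}+1\otimes X_i^-.
\]
There is a triangular decomposition $U=U^-U^0U^+$, and $U^\pm_\beta$ denotes the
part of $U^\pm$ of weight $\pm\beta$. The Hopf algebra $A\subseteq U^*$ of $G_q$
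consists of the matrix coefficients of the finite dimensional modules of type
one, with product $(ab)(u)=a(u_{(1)})b(u_{(2)})$. It is noetherian \cite{Jo,BG},
so $G_q$ has a standard resolution $P_*=A\otimes V_*$, which we fix.

Restriction to $U^0$ is a Hopf algebra map $\pi\colon A\to\CC[\Lambda]$, where
$e^\lambda(K_\beta)=q^{(\lambda,\beta)}$. An element $y$ of a comodule has
\emph{weight} $\mu$ if $\pi(y_{(-1)})\otimes y_{(0)}=e^\mu\otimes y$. We give
$a\in A$ weight $\mu$ if $a(K_\beta uK_\beta^{-1})=q^{(\mu,\beta)}a(u)$ for all
$\beta$ and $u$. By \eqref{yd}, Yetter--Drinfeld modules are graded modules over
the graded algebra $A$. The map $\pi$ kills all elements of non-zero weight, so
\[
C_*=\CC[\Lambda]\otimes_AP_*=\bigoplus_{\mu\in\Lambda}C_*^\mu,\qquad
C_n^\mu=\CC[\Lambda]\otimes(V_n)_\mu,
\]
is a direct sum of complexes of finitely generated free $\CC[\Lambda]$-modules.

\begin{thm}\label{tor}
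There is an isomorphism of graded $\CC[\Lambda]$-modules
\[
H_n(C_*)\simeq\bigoplus_{\ell(w)+\ell(w')=n}\CC_{w,w'}.
\]
Here $\CC_{w,w'}$ is one-dimensional, has weight $w\rho-w'\rho$, and $e^\lambda$
acts on it by the scalar $q^{(\lambda,\,2\rho-w\rho-w'\rho)}$.
\end{thm}

This is a $q$-analogue of the classical computation of the cohomology of the
principal series from Kostant's theorem \cite[Ch.~III]{BW}. For related
computations with a formal parameter see \cite{FT}. We shall replace $A$ by the
algebra of functions on the big cell. The structure of that algebra is known
\cite{DL,Jo}, but we derive what is needed.

Let $B^+_\beta$ be the space of functionals $x$ on $U^0U^+$ that satisfy
$x(K_\nu u)=x(u)$ and vanish on $U^0U^+_{\beta'}$ for $\beta'\neq\beta$. Let
$B^-_\beta$ be the space of functionals $y$ on $U^-U^0$ that satisfy
$y(uK_\nu)=y(u)$ and vanish on $U^-_{\beta'}U^0$ for $\beta'\neq\beta$. Put
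$B^\pm=\bigoplus_{\beta\in Q_+}B^\pm_\beta$. The Drinfeld--Rosso pairing is
non-degenerate \cite[Ch.~6 and 8]{Ja}. It shows that $B^+$ and $B^-$ are both
isomorphic, as $Q_+$-graded algebras, to the algebra with generators of degrees
$\gamma_i$ and the quantum Serre relations.

Extend $e^\lambda$ to characters of $U^0U^+$ and $U^-U^0$ that kill the
$X_i^\pm$. The formulas for $\Delta$ give
\[
e^\lambda b=q^{(\lambda,\beta)}\,b\,e^\lambda\qquad\text{for }b\in B^\pm_\beta,
\]
with the same exponent for both signs. Put $B_0=B^-\otimes B^+$ and
$z_\lambda=e^\lambda\otimes e^\lambda$. Then
$B=\bigoplus_{\lambda\in\Lambda}B_0z_\lambda$ is an algebra of functionals on
$U^-U^0\otimes U^0U^+$, and
\begin{equation}\label{comm}
z_\lambda b=q^{(\lambda,\beta+\beta')}\,b\,z_\lambda\qquad
\text{for }b\in B^-_\beta\otimes B^+_{\beta'}.
\end{equation}
We give such an element $b$ weight $\beta'-\beta$, and $z_\lambda$ weight $0$.

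\begin{lem}\label{cell}
The formula $a(u\otimes u')=a(uu')$ embeds $A$ as a graded subalgebra of $B$. The
right $A$-module $B$ is flat, and $B\otimes_A\CC=\CC$.
\end{lem}

\begin{proof}
Multiplication $U^-U^0\otimes U^0U^+\to U$ is a surjective coalgebra map, so its
transpose is an injective algebra map. Let $a(u)=\langle f,uv\rangle$ be a matrix
coefficient. Let $(v_j)$ be a basis of vectors of weights $\lambda_j$, with dual
basis $(f_j)$. For $Y\in U^-$, $X\in U^+$ and $K,K'\in U^0$ we have
\[
a(YK\otimes K'X)=\sum_j\langle f,Yv_j\rangle\,e^{\lambda_j}(KK')\,
\langle f_j,Xv\rangle.
\]
Thus $a\in B$, and the weights agree.

Consider the simple module of highest weight $\lambda$. Its diagonal coefficient
at the highest weight vector is $z_\lambda$. For $\lambda=\varpi_i$, the two
coefficients linking the weights $\varpi_i$ and $\varpi_i-\gamma_i$ are non-zero
elements of $(B^-_{\gamma_i}\otimes1)z_{\varpi_i}$ and
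$(1\otimes B^+_{\gamma_i})z_{\varpi_i}$. It follows that $B$ is generated by $A$
and the inverse of $c=z_\rho\in A$.

By \eqref{comm}, conjugation by $c$ is diagonalizable on $B$, with non-zero
eigenvalues. So each $a\in A$ satisfies a relation
$\sum_{i=0}^kt_ic^iac^{-i}=0$ with $t_k\neq0$. Multiplying on the right by $c^k$
gives $c^ka\in Ac$, that is, $ac^{-1}\in c^{-k}A$. Hence $\bigcup_kc^{-k}A$ is a
subalgebra, and therefore equals $B$. An increasing union of free right
$A$-modules is flat. The last assertion follows from $\eps(c)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tor}]
By Lemma~\ref{cell}, $B\otimes_AP_*$ is a resolution of $\CC$ by graded free
$B$-modules. These are also free over $B_0$. The map $\pi$ extends to $B$ by
sending $z_\lambda$ to $e^\lambda$ and the augmentation ideal of $B_0$ to $0$.
For a $B$-module $Y$ we then have
$\CC[\Lambda]\otimes_BY=\CC\otimes_{B_0}Y$, with $e^\lambda$ acting as
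$z_\lambda$. In particular
\[
C_*=\CC\otimes_{B_0}(B\otimes_AP_*).
\]

The quantum Bernstein--Gelfand--Gelfand resolution is exact when $q$ is not a
root of unity \cite{HK}. It resolves $\CC$ by sums of Verma modules, with one
summand of highest weight $w\rho-\rho$ in homological degree $\ell(w)$ for each
$w\in W$. Verma modules are free of rank one over $U^-$. So over each of $B^\pm$
the module $\CC$ has a graded free resolution with one generator of degree
$\rho-w\rho$ in homological degree $\ell(w)$. These degrees are distinct, so the
differentials have entries in the augmentation ideal.

Let $R_*$ be the tensor product of the two resolutions. It is a bigraded free
resolution of $\CC$ over $B_0$. Let $z_\lambda$ act on its part of bidegree
$(\beta,\beta')$ by $q^{(\lambda,\beta+\beta')}$, and give this part weight
$\beta'-\beta$. By \eqref{comm}, $R_*$ becomes a resolution of $\CC$ by graded
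$B$-modules. Lift the identity of $\CC$ to a graded $B$-linear chain map
$B\otimes_AP_*\to R_*$. Both complexes are free resolutions over $B_0$, so the
induced map $C_*\to\CC\otimes_{B_0}R_*$ is an isomorphism on homology. It is also
$\CC[\Lambda]$-linear and graded. The target has zero differential, and has one
basis vector of bidegree $(\rho-w\rho,\rho-w'\rho)$ in homological degree
$\ell(w)+\ell(w')$ for each pair $(w,w')$.
\end{proof}

\section{The $q$-deformed case}\label{main}

Put $m=\dim G$ and $r=\dim T$, so that there are $(m-r)/2$ positive roots.

\begin{thm}\label{mainthm}
Let $0<q<1$. Then $\bet_n(G_q)=0$ for all $n\geq0$. If
$\frac{m-r}2<n\leq\frac{m+r}2$, then $F_n(s)\asymp s^r$, and in particular
$\alpha_n(G_q)=r$. For all other $n\geq1$ we have $\alpha_n(G_q)=\infty^+$.
\end{thm}

We first recall the Plancherel theorem. For $t\in T$, let $\chi_t$ be the
character of $\CC[\Lambda]$ given by
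\[
\chi_t(e^\lambda)=q^{(\lambda,2\rho)}\,t^\lambda.
\]
For $\mu\in\Lambda$, put
$I_\mu=\{\xi\in A:(\id\otimes\pi)\Delta\xi=\xi\otimes e^\mu\}$. This space is a
Yetter--Drinfeld module $I_{\mu,t}$, with coaction $\Delta$ and action
\[
a\cdot\xi=\chi_t(\pi(a_{(2)}))\,a_{(1)}\,\xi\,S(a_{(3)}).
\]
The corresponding representation $\sigma_{\mu,t}$ of $\D$ is a $*$-representation
for the inner product $h(\xi^*\eta)$. These are the unitary principal series
representations \cite{VY1}.

\begin{thm}[Voigt--Yuncken \cite{VY2}]\label{planch}
For all $f\in\D$,
\[
\tau(f)=\sum_{\mu\in\Lambda}\int_T\Tr\sigma_{\mu,t}(f)\;\kappa_\mu(t)\,dt,
\]
where $dt$ is the Haar probability measure and
\[
\kappa_\mu(t)=\frac1{|W|}\prod_{\gamma>0}
\big(q^{(\gamma,\mu)}+q^{-(\gamma,\mu)}-t^\gamma-t^{-\gamma}\big),
\]
the product being over the positive roots.
\end{thm}

In \cite{VY2} the formula is stated for the dual Haar weight. That weight differs
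from $\tau$ by the modular multiplier of $\hat A$, which appears there through the
Duflo--Moore operators. For a given $f$ only finitely many $\mu$ contribute, and
$\sigma_{\mu,t}(f)$ has finite rank. The features of $\kappa_\mu$ that matter
below are that it is continuous, and strictly positive when $\mu$ is regular.

Two lemmas are needed. The first is Frobenius reciprocity.

\begin{lem}\label{frob}
There are linear isomorphisms
$\sigma_{\mu,t}(p_n)I_\mu^{k_n}\simeq(V_n)_\mu^*$, independent of $t$, which carry
$\sigma_{\mu,t}(d_n)$ to the transpose of the $n$-th differential of $C_*^\mu$
evaluated at $\chi_t$.
\end{lem}

\begin{proof}
Let $Y$ be a Yetter--Drinfeld module. Colinear maps $\Phi\colon Y\to A$
correspond bijectively to functionals $\varphi$ on $Y$, through
$\varphi=\eps\circ\Phi$ and $\Phi(y)=y_{(-1)}\varphi(y_{(0)})$. The map $\Phi$
takes values in $I_\mu$ exactly when $\varphi$ vanishes on all weight spaces
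other than $Y_\mu$. By \eqref{yd}, it is $A$-linear exactly when
$\varphi(ay)=\chi_t(\pi(a))\varphi(y)$. Hence, as complexes,
\[
\Hom_\D(P_*,I_{\mu,t})\simeq\Hom_{\CC[\Lambda]}(C_*^\mu,\CC_{\chi_t}).
\]
The left side consists of the spaces $\sigma_{\mu,t}(p_n)I_\mu^{k_n}$, with
differentials $\sigma_{\mu,t}(d_n)$. The identification in degree $n$ is
$\Phi\mapsto\eps\circ\Phi|_{V_n}$. It uses only the comodule structures, which do
not depend on $t$.
\end{proof}

The second lemma reduces a spectral density to the volume of small balls, as was
done in degree zero for compact Lie groups in \cite{Ky}.

\begin{lem}\label{koszul}
Let $X$ be a smooth affine complex variety of dimension $k\geq1$, with coordinate
ring $R$. Let $\Omega\subseteq X$ be a closed smooth manifold of real dimension
$k$, embedded in $X$, with a measure $\nu$ that has a continuous density. Let
$(L_*,\partial)$ be a complex of finitely generated free $R$-modules in
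non-negative degrees, with chosen bases. Put
\[
f_n(s)=\int_\Omega\#\{\text{singular values of }\partial_n(x)\text{ in }(0,s]\}
\,d\nu(x).
\]
\begin{itemize}
\item[(i)] Suppose that $H_*(L)$ localizes to zero at each point of $\Omega$.
Then $L_*(x)$ is exact for all $x\in\Omega$, and every $f_n$ vanishes near $0$.
\item[(ii)] Suppose that this holds except at one point $x_0\in\Omega$, where the
localized homology is one copy of the residue field, in degree $j$. Suppose also
that the density is positive at $x_0$. Then $L_*(x)$ is exact for
$x\in\Omega\setminus\{x_0\}$. Moreover $f_n(s)\asymp s^k$ for $j<n\leq j+k$, and
the other $f_n$ vanish near $0$.
\end{itemize}
\end{lem}

\begin{proof}
Over a noetherian local ring, a bounded below complex of finitely generated free
modules is the direct sum of a minimal complex and a contractible one. By
Nakayama's lemma, the lowest non-zero term of a minimal complex carries homology.

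At a point where the homology vanishes, the minimal part is therefore zero. So
$L_*(x)$ is exact at that point, and nearby
\[
\partial_n(x)=g(x)\,(1\oplus0)\,g'(x)
\]
with $g$ and $g'$ continuous and invertible. Multiplication by such matrices
changes singular values by locally bounded factors. Thus the non-zero singular
values of $\partial_n(x)$ are locally bounded below, and (i) follows by
compactness.

At $x_0$ the minimal part is a minimal free resolution of the residue field,
shifted by $j$. The local ring is regular, so this is the Koszul complex of a
system of local coordinates $z=(z_1,\dots,z_k)$ centred at $x_0$. Near $x_0$ we
get
\[
\partial_n(x)=g(x)\,(\iota_{n-j}(z)\oplus1\oplus0)\,g'(x),
\]
where $\iota_i(z)\colon\bigwedge^i\CC^k\to\bigwedge^{i-1}\CC^k$ is contraction
with $z$. We have $\iota^2=0$ and $\iota\iota^*+\iota^*\iota=|z|^2$, so every
non-zero singular value of $\iota_i(z)$ equals $|z|$. For $z\neq0$ the map
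$\iota_i(z)$ is non-zero precisely when $1\leq i\leq k$. The rest of $\Omega$ is
covered by the first part of the proof. Hence $f_n$ vanishes near $0$ unless
$j<n\leq j+k$. In that range there is a constant $C$ such that, for small $s$,
\[
\nu\{x:|z(x)|\leq s/C\}\leq f_n(s)\leq C\,\nu\{x:|z(x)|\leq Cs\},
\]
where $x$ runs over a fixed small neighbourhood of $x_0$ in $\Omega$. There
$|z(x)|$ is comparable to the distance from $x_0$, so both bounds are
$\asymp s^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Apply Theorem~\ref{planch} to the powers of $d_nd_n^*$. Compactly supported
measures are determined by their moments, so
\begin{equation}\label{sum}
F_n(s)=\sum_\mu\int_T
\#\{\text{singular values of }\sigma_{\mu,t}(d_n)\text{ in }(0,s]\}\,
\kappa_\mu(t)\,dt.
\end{equation}
In the same way, $\bet_n(G_q)$ is the sum over $\mu$ of the integrals of
$\dim H^n(\Hom_\D(P_*,I_{\mu,t}))$ against $\kappa_\mu(t)\,dt$. Only the finitely
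many weights of $V_n$ contribute to either sum.

Let $X$ be the complex torus with coordinate ring $\CC[\Lambda]$, and put
$\Omega=\{\chi_t:t\in T\}$. By Lemma~\ref{frob}, for suitable bases, the $\mu$-th
term of \eqref{sum} is the function $f_n$ of Lemma~\ref{koszul} for the complex
$C_*^\mu$, with $k=r$.

It remains to see which of the modules $\CC_{w,w'}$ in Theorem~\ref{tor} are
supported on $\Omega$. The support of $\CC_{w,w'}$ is the character
$e^\lambda\mapsto q^{(\lambda,2\rho-w\rho-w'\rho)}$, while
$|\chi_t(e^\lambda)|=q^{(\lambda,2\rho)}$. Since $q\neq1$, the support lies in
$\Omega$ exactly when $w\rho+w'\rho=0$, that is, when $w'=ww_0$. In that case the
support is the point $\chi_1$, the weight is $2w\rho$, and the homological degree
is
\[
\ell(w)+\ell(ww_0)=\ell(w_0)=\tfrac{m-r}2.
\]

The weights $2w\rho$ are distinct and regular. So for $\mu=2w\rho$ we have
$\kappa_\mu(1)>0$, and $C_*^\mu$ satisfies the hypothesis of
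Lemma~\ref{koszul}(ii) with $j=(m-r)/2$. For every other $\mu$ it satisfies the
hypothesis of Lemma~\ref{koszul}(i). Summing over $\mu$ gives the assertions about
$F_n$. All the complexes are exact for $t\neq1$, so the Betti numbers vanish.
\end{proof}

\begin{cor}\label{forms}
The conclusions of Theorem~\ref{mainthm} about $\bet_n$ and $\alpha_n$ hold for
the $q$-deformation of every compact connected semisimple Lie group, and for
every compact quantum group unitarily monoidally equivalent to one of these.
\end{cor}

\begin{proof}
A quotient of $G$ by a central subgroup corresponds to a sublattice
$\Lambda'\subseteq\Lambda$ containing the roots. Its deformation is the neutral
component for the grading of $\Irr G_q$ by $\Lambda/\Lambda'$. Now apply
Proposition~\ref{grading} and Theorem~\ref{monoidal}.
\end{proof}

\section{Relation to classical groups and free quantum groups}\label{free}

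Theorem~\ref{mainthm} does not extend to $q=1$. The case $n=1$ of the next
proposition is the computation of $c_0$ in \cite{Ky}.

\begin{prop}\label{classical}
Let $G$ be a compact connected Lie group of dimension $m\geq1$, regarded as a
compact quantum group. Then all $\bet_n(G)$ vanish, $\alpha_n(G)=m$ for
$1\leq n\leq m$, and $\alpha_n(G)=\infty^+$ for $n>m$.
\end{prop}

\begin{proof}
Here $A$ is the coordinate ring of the smooth affine variety $G_\CC$, and a
standard resolution is a free resolution of the residue field at the identity. By
Proposition~\ref{kac}, we may compute over $L^\infty(G)$. Apply
Lemma~\ref{koszul}(ii) with $X=G_\CC$, $\Omega=G$ and $j=0$.
\end{proof}

Finally we turn to the free orthogonal quantum groups $O_N^+$ and the quantum
permutation groups $S_N^+$. Their Haar states are tracial, and their $L^2$-Betti
numbers are known to vanish for $N\geq2$ and $N\geq4$, respectively
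\cite{Ve,CHT,KRVV}. Their $L^2$-homology does not vanish.

\begin{thm}
Let $\GG$ be $O_N^+$ with $N\geq3$, or $S_N^+$ with $N\geq5$. Then
$H_n^{(2)}(\GG)=0$ for $n\neq1$. The module $H_1^{(2)}(\GG)$ is non-zero, finitely
presented and of dimension zero, and $c_1(\GG)=1$.

For $\GG=O_2^+$ and $\GG=S_4^+$, on the other hand, $c_0=c_1=c_2=1/3$, and
$H_n^{(2)}(\GG)=0$ for $n\geq3$.
\end{thm}

\begin{proof}
Choose $q\in(0,1]$ with $q+q^{-1}=\sqrt N$. Then $S_N^+$ is unitarily monoidally
equivalent to $SO_q(3)$ \cite{Ba,RV}.

Now choose $q\in(0,1]$ with $q+q^{-1}=N$. Then $O_N^+$ is unitarily monoidally
equivalent to $SU_{-q}(2)$ \cite{BRV}, which is of type $\FP$ by
Observation~\ref{noeth}. The even part of $SU_{-q}(2)$ is unitarily monoidally
equivalent to $SO_q(3)$ \cite{Ba,RV}.

By Theorem~\ref{monoidal} and Proposition~\ref{grading}, in both cases $\GG$ is of
type $\FP$, has the Novikov--Shubin invariants of $SO_q(3)$, and has vanishing
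Betti numbers if $SO_q(3)$ does. In the first part of the theorem $q<1$, and
Corollary~\ref{forms}, with $m=3$ and $r=1$, gives $\alpha_2=1$ and
$\alpha_n=\infty^+$ for $n\neq2$. In the second part $q=1$, and
Proposition~\ref{classical} gives $\alpha_1=\alpha_2=\alpha_3=3$ and
$\alpha_n=\infty^+$ for $n\geq4$. All Betti numbers vanish in either case.

It remains to apply Proposition~\ref{kac}. A finitely presented module of
dimension zero is trivial exactly when its Novikov--Shubin invariant is
$\infty^+$ \cite{Lu97}, and its capacity is the inverse of that invariant
\cite{LRS}.
\end{proof}

\begin{thebibliography}{KRVV}

\bibitem[Ba]{Ba} T.~Banica, \emph{Symmetries of a generic coaction}, Math. Ann.
314 (1999), 763--780.

\bibitem[Bi]{Bi} J.~Bichon, \emph{Hochschild homology of Hopf algebras and free
Yetter--Drinfeld resolutions of the counit}, Compos. Math. 149 (2013), 658--678.

\bibitem[BRV]{BRV} J.~Bichon, A.~De Rijdt and S.~Vaes, \emph{Ergodic coactions
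with large multiplicity and monoidal equivalence of quantum groups}, Comm. Math.
Phys. 262 (2006), 703--728.

\bibitem[BW]{BW} A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete
subgroups, and representations of reductive groups}, 2nd ed., AMS, 2000.

\bibitem[BV]{BV} M.~Brannan and R.~Vergnioux, \emph{Orthogonal free quantum group
factors are strongly 1-bounded}, Adv. Math. 329 (2018), 133--156.

\bibitem[BG]{BG} K.~A.~Brown and K.~R.~Goodearl, \emph{Lectures on algebraic
quantum groups}, Birkh\"auser, 2002.

\bibitem[CHT]{CHT} B.~Collins, J.~H\"artel and A.~Thom, \emph{Homology of free
quantum groups}, C. R. Math. Acad. Sci. Paris 347 (2009), 271--276.

\bibitem[DL]{DL} C.~De Concini and V.~Lyubashenko, \emph{Quantum function algebra
at roots of 1}, Adv. Math. 108 (1994), 205--262.

\bibitem[RV]{RV} A.~De Rijdt and N.~Vander Vennet, \emph{Actions of monoidally
equivalent compact quantum groups and applications to probabilistic boundaries},
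Ann. Inst. Fourier 60 (2010), 169--216.

\bibitem[FT]{FT} P.~Feng and B.~Tsygan, \emph{Hochschild and cyclic homology of
quantum groups}, Comm. Math. Phys. 140 (1991), 481--521.

\bibitem[GS]{GS} M.~Gromov and M.~A.~Shubin, \emph{Von Neumann spectra near
zero}, Geom. Funct. Anal. 1 (1991), 375--404.

\bibitem[HK]{HK} I.~Heckenberger and S.~Kolb, \emph{On the
Bernstein--Gelfand--Gelfand resolution for Kac--Moody algebras and quantized
enveloping algebras}, Transform. Groups 12 (2007), 647--655.

\bibitem[Ja]{Ja} J.~C.~Jantzen, \emph{Lectures on quantum groups}, AMS, 1996.

\bibitem[Jo]{Jo} A.~Joseph, \emph{Quantum groups and their primitive ideals},
Springer, 1995.

\bibitem[Ky]{Ky} D.~Kyed, \emph{$L^2$-homology for compact quantum groups}, Math.
Scand. 103 (2008), 111--129.

\bibitem[KRVV]{KRVV} D.~Kyed, S.~Raum, S.~Vaes and M.~Valvekens, \emph{$L^2$-Betti
numbers of rigid $C^*$-tensor categories and discrete quantum groups}, Anal. PDE
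10 (2017), 1757--1791.

\bibitem[LM]{LM} N.~Lohou\'e and S.~Mehdi, \emph{The Novikov--Shubin invariants
for locally symmetric spaces}, J. Math. Pures Appl. 79 (2000), 111--140.

\bibitem[LL]{LL} J.~Lott and W.~L\"uck, \emph{$L^2$-topological invariants of
3-manifolds}, Invent. Math. 120 (1995), 15--60.

\bibitem[L\"u1]{Lu97} W.~L\"uck, \emph{Hilbert modules and modules over finite von
Neumann algebras and applications to $L^2$-invariants}, Math. Ann. 309 (1997),
247--285.

\bibitem[L\"u2]{Lu02} W.~L\"uck, \emph{$L^2$-invariants: theory and applications
to geometry and $K$-theory}, Springer, 2002.

\bibitem[LRS]{LRS} W.~L\"uck, H.~Reich and T.~Schick, \emph{Novikov--Shubin
invariants for arbitrary group actions and their positivity}, Contemp. Math. 231
(1999), 159--176.

\bibitem[NY]{NY} S.~Neshveyev and M.~Yamashita, \emph{A few remarks on the tube
algebra of a monoidal category}, Proc. Edinb. Math. Soc. 61 (2018), 735--758.

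\bibitem[NS]{NS} S.~P.~Novikov and M.~A.~Shubin, \emph{Morse inequalities and von
Neumann $\mathrm{II}_1$-factors}, Dokl. Akad. Nauk SSSR 289 (1986), 289--292.

\bibitem[Ol]{Ol} M.~Olbrich, \emph{$L^2$-invariants of locally symmetric spaces},
Doc. Math. 7 (2002), 219--237.

\bibitem[PSV]{PSV} S.~Popa, D.~Shlyakhtenko and S.~Vaes, \emph{Cohomology and
$L^2$-Betti numbers for subfactors and quasi-regular inclusions}, Int. Math. Res.
Not. (2018), 2241--2331.

\bibitem[Ve]{Ve} R.~Vergnioux, \emph{Paths in quantum Cayley trees and
$L^2$-cohomology}, Adv. Math. 229 (2012), 2686--2711.

\bibitem[VY1]{VY1} C.~Voigt and R.~Yuncken, \emph{Complex semisimple quantum
groups and representation theory}, Lecture Notes in Math. 2264, Springer, 2020.

\bibitem[VY2]{VY2} C.~Voigt and R.~Yuncken, \emph{The Plancherel formula for
complex semisimple quantum groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023),
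299--322.

\end{thebibliography}

\end{document}
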